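# A short proof of the sparsity oracle inequalities for the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of the sparsity oracle inequalities of Bunea, Tsybakov and Wegkamp for $\ell_1$-penalized least squares in random design regression. Their three theorems, with their probability bounds, all follow from one quadratic inequality. The proof needs no cone of error vectors, no restricted eigenvalue of the empirical Gram matrix, no localization and no case distinction. Its only probabilistic tools are Markov's inequality and the union bound.

**AMS 2000 subject classifications:** Primary 62G08; secondary 62J07.

**Keywords and phrases:** Lasso, sparsity, oracle inequalities, random design, mutual coherence.

## 1. Introduction

### 1.1. Background

Consider independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair $(X,Y)$, where $X$ has law $\mu$. We want to estimate $f(x)=\mathbb E(Y|X=x)$ by a combination $f_\lambda=\sum_{j=1}^M\lambda_jf_j$ of $M\ge2$ given functions. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\mu)$, and $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ for their empirical versions. For a tuning parameter $r=r_{n,M}>0$, the weighted Lasso is $\widehat f=f_{\widehat\lambda}$, where $\widehat\lambda$ is any minimizer of

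$$
\frac1n\sum_{i=1}^n\{Y_i-f_\lambda(X_i)\}^2+2r\sum_{j=1}^M\|f_j\|_n|\lambda_j|. \tag{1.1}
$$

Bunea, Tsybakov and Wegkamp [4] bounded $\|\widehat f-f\|$ and $|\widehat\lambda-\lambda|_1$ in terms of the sparsity of an approximating vector $\lambda$, allowing $M>n$. Their proofs use nine lemmas. They compare $\|\cdot\|_n$ with $\|\cdot\|$ on a different set of coefficient vectors for each theorem, and argue separately according to whether the error belongs to that set.

The shortest route to these results that we know in the later literature goes through the restricted eigenvalue and compatibility conditions of [2, 9]; see [3, Chapter 6]. One first distinguishes two cases, because the approximation error may push $\widehat\lambda-\lambda$ out of the relevant cone. One then transfers the condition on that cone from the population Gram matrix to the empirical one, proves a fixed design inequality, and converts it back to the population norm. An alternative, also in [3, Chapter 6], is to localize to an $\ell_1$-ball by convexity.

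The cone and the localization serve the same purpose. Replacing the empirical Gram matrix by its expectation costs a term *quadratic* in the $\ell_1$-error, whereas the penalty supplies only a *linear* term, so a preliminary bound on that error is needed. We take a square root before making the replacement. The cost is then linear, and the penalty absorbs it for every error vector. We also measure the approximation error and the estimation error by a single number $D$. The analysis then reduces to

$$
\|\widehat f-f_\lambda\|_n^2+\frac r2\sum_{j=1}^M\|f_j\|\,|\widehat\lambda_j-\lambda_j|\ \le\ 8D\,\|\widehat f-f_\lambda\|_n ,
$$

from which both bounds can be read off.

The individual devices are known. The closest work is that of de Castro [6], who absorbs an $\ell_1$ remainder into the penalty in the fixed design linear model. Our condition (4.1) is a population version, for one support, of his universal distortion property; see also [7]. Norm comparisons of the form (4.4) appear for Gaussian designs in [8], and are called transfer principles in [5]. Entrywise comparison of the Gram matrices is used in [4, 2, 9]. We bound the cross term with the approximation error as in [1], and (4.5) is a form of the usual basic inequality. Our contribution is to combine these so that random design, misspecification and the population loss need no separate stages, and one argument gives all three theorems of [4]. To our knowledge this proof has not appeared before.

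### 1.2. Sparsity and approximation: the targets

Let $J(\lambda)=\{j:\lambda_j\ne0\}$, $M(\lambda)=\operatorname{Card}J(\lambda)$ and $L(\lambda)=\|f-f_\lambda\|_\infty$. Given constants $C_f,C_f'\ge0$, the oracle sets of [4] are

$$
\Lambda=\{\lambda:\|f_\lambda-f\|^2\le C_fr^2M(\lambda)\},\qquad
\Lambda'=\{\lambda:\|f_\lambda-f\|^2\le C_f'r\}.
$$

They express *weak sparsity* and *weak approximation*, respectively. Since $M(\lambda)$ occurs in denominators below, we take $\lambda\neq0$; Remark 2 discusses $\lambda=0$. When $L(\lambda)=0$, the exponential term containing it is read as zero.

### 1.3. General assumptions

We keep the hypotheses of [4]. Put $W=Y-f(X)$ and $W_i=Y_i-f(X_i)$.

ASSUMPTION (A1). *The noise satisfies $\mathbb E(W|X)=0$ and $\mathbb E(e^{|W|}|X)\le b<\infty$.*

ASSUMPTION (A2). *The function $f$ is bounded, and for some positive constants $L,c_0,L_0$ and all $j,k$,*

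$$
\|f_j\|_\infty\le L,\qquad \|f_j\|\ge c_0,\qquad \mathbb E[f_j^2(X)f_k^2(X)]\le L_0 .
$$

## 2. Sparsity oracle inequalities

The results hold for all $n\ge1$, $M\ge2$ and $r>0$, and are numbered as in [4].

### 2.1. Weak sparsity with a positive definite Gram matrix

Let $\Psi_M=(\langle f_j,f_k\rangle)_{1\le j,k\le M}$.

ASSUMPTION (A3). *For some $\kappa_M>0$, the matrix $\Psi_M-\kappa_M\operatorname{diag}(\Psi_M)$ is positive semi-definite.*

Looking at the diagonal shows that $\kappa_M\le1$.

**Theorem 2.1.** *Under (A1)–(A3), let $\lambda\in\Lambda$. With probability at least $1-\pi_{n,M}(\lambda)$,*

$$
\|\widehat f-f\|^2\le121(1+C_f)\frac{r^2M(\lambda)}{\kappa_M}
\quad\text{and}\quad
|\widehat\lambda-\lambda|_1\le\frac{32(1+C_f)}{c_0}\,\frac{rM(\lambda)}{\kappa_M},
$$

*where, for some $c_1>0$ depending only on $c_0$, $C_f$ and $b$,*

$$
\pi_{n,M}(\lambda)=3M^2\exp\left(-c_1n\min\left\{r^2,\frac rL,\frac{\kappa_M^2}{L_0M^2(\lambda)},\frac{\kappa_M}{L^2M(\lambda)}\right\}\right)+\exp\left(-\frac{nr^2M(\lambda)}{2L^2(\lambda)}\right).
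$$

This contains the main theorem of [4], which has $10M^2$ in place of $3M^2$ and the additional entry $1/L^2$ in the minimum.

### 2.2. Weak sparsity with mutual coherence

Assumption (A3) can be replaced by a bound on

$$
\rho(\lambda)=\max_{j\in J(\lambda)}\max_{k\ne j}\frac{|\langle f_j,f_k\rangle|}{\|f_j\|\,\|f_k\|}.
$$

**Theorem 2.2.** *Under (A1) and (A2), let $\lambda\in\Lambda$ satisfy $\rho(\lambda)M(\lambda)\le1/16$. Then the conclusion of Theorem 2.1 holds with $1$ in place of $\kappa_M$ and $2+C_f$ in place of $1+C_f$.*

Here and in the next theorem, [4] requires $\rho(\lambda)M(\lambda)\le1/45$.

### 2.3. Weak approximation with mutual coherence

**Theorem 2.3.** *Under (A1) and (A2), let $\lambda\in\Lambda'$ satisfy $\rho(\lambda)M(\lambda)\le1/16$. With probability at least $1-\pi'_{n,M}(\lambda)$,*

$$
\|\widehat f-f\|^2+r|\widehat\lambda-\lambda|_1\le\left(242+\frac{64}{c_0}\right)\left\{\|f_\lambda-f\|^2+r^2M(\lambda)\right\},
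$$

*where, for some $c_1'>0$ depending only on $c_0$, $C_f'$ and $b$,*

$$
\pi'_{n,M}(\lambda)=3M^2\exp\left(-c_1'n\min\left\{\frac{r^2}{L_0},\frac r{L^2},\frac1{L_0M^2(\lambda)},\frac1{L^2M(\lambda)}\right\}\right)+\exp\left(-\frac{nr^2M(\lambda)}{2L^2(\lambda)}\right).
$$

## 3. Examples

### 3.1. Linear regression

If $f=f_{\lambda^*}$, then $L(\lambda^*)=0$ and we may take $C_f=0$. Theorem 2.1 gives

$$
\|\widehat f-f\|^2\le\frac{121\,r^2M(\lambda^*)}{\kappa_M},\qquad
|\widehat\lambda-\lambda^*|_1\le\frac{32\,rM(\lambda^*)}{c_0\kappa_M}.
$$

Take $r=A\sqrt{(\log M)/n}$. The failure probability is then at most $3M^{2-c_1A^2}$ once $M^2(\lambda^*)(\log M)/n$ is small enough in terms of $A$, $L$, $L_0$ and $\kappa_M$.

### 3.2. Orthonormal dictionaries

Let the $f_j$ be uniformly bounded and orthonormal for Lebesgue measure, and let $\mu$ have a density with values in $[\mu_{\min},\mu_{\max}]\subset(0,\infty)$. Then $\|f_u\|^2\ge\mu_{\min}\sum_ju_j^2$ and $\mu_{\min}\le\|f_j\|^2\le\mu_{\max}$. Theorem 2.1 therefore applies to bounded $f$ with $c_0=\sqrt{\mu_{\min}}$ and $\kappa_M=\mu_{\min}/\mu_{\max}$. This is the setting of the adaptation results in [4, Section 3.2].

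## 4. Proofs

### 4.1. Proof of Theorem 2.1

Fix $\lambda\ne0$ and write $J=J(\lambda)$, $s=M(\lambda)$, $g=f-f_\lambda$ and $\phi_j=f_j/\|f_j\|$. For $u\in\mathbb R^M$ let

$$
a(u)=\sum_{j=1}^M\|f_j\|\,|u_j|,\qquad a_J(u)=\sum_{j\in J}\|f_j\|\,|u_j| .
$$

Beyond (A2), all we need from the dictionary is a number $0<\kappa\le1$ such that

$$
a_J(u)\le\sqrt{s/\kappa}\,\|f_u\|+\frac{a(u)}{16}\qquad\text{for all }u\in\mathbb R^M. \tag{4.1}
$$

The last term is there to cover Theorems 2.2 and 2.3 at the same time. Set

$$
D^2=\|g\|^2+\frac{r^2s}{\kappa},\qquad \varepsilon=\frac r{16D}\le\frac1{16}, \tag{4.2}
$$

and let $E$ be the event that, for all $j,k$,

$$
\Big|\frac1n\sum_{i=1}^n\phi_j(X_i)W_i\Big|\le\frac r4,\qquad
|\langle\phi_j,\phi_k\rangle_n-\langle\phi_j,\phi_k\rangle|\le\varepsilon^2,\qquad
\|g\|_n\le2D. \tag{4.3}
$$

**Lemma 1.** *If (4.1) holds, then on $E$ we have $\|\widehat f-f\|\le11D$ and $r\,a(\widehat\lambda-\lambda)\le32D^2$.*

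*Proof.* Put $u=\widehat\lambda-\lambda$, $h=f_u=\sum_j\|f_j\|u_j\phi_j$, $a=a(u)$ and $a_J=a_J(u)$. The middle condition in (4.3) gives $\|h\|^2\le\|h\|_n^2+\varepsilon^2a^2$, and hence

$$
\|h\|\le\|h\|_n+\frac{ra}{16D}. \tag{4.4}
$$

With $j=k$ it also gives $\frac34\|f_j\|\le\|f_j\|_n\le\frac54\|f_j\|$.

The criterion (1.1) is no larger at $\widehat\lambda$ than at $\lambda$. Expanding the squares,

$$
\|h\|_n^2\le2\langle g,h\rangle_n+\frac2n\sum_{i=1}^nW_ih(X_i)+2r\sum_{j=1}^M\|f_j\|_n\big(|\lambda_j|-|\widehat\lambda_j|\big).
$$

The difference $|\lambda_j|-|\widehat\lambda_j|$ is at most $|u_j|$ on $J$ and equals $-|u_j|$ off $J$. So the three terms on the right are at most $4D\|h\|_n$, $ra/2$ and $2r\{\frac54a_J-\frac34(a-a_J)\}$, respectively. Thus

$$
\|h\|_n^2+ra\le4D\|h\|_n+4ra_J. \tag{4.5}
$$

By (4.1), (4.2) and (4.4),

$$
ra_J\le D\|h\|+\frac{ra}{16}\le D\|h\|_n+\frac{ra}8 .
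$$

Substituting this in (4.5) yields

$$
\|h\|_n^2+\frac{ra}2\le8D\|h\|_n .
$$

Therefore $\|h\|_n\le8D$ and $ra\le2\|h\|_n(8D-\|h\|_n)\le32D^2$. Now (4.4) gives $\|h\|\le10D$, and $\|\widehat f-f\|\le\|h\|+\|g\|\le11D$. $\square$

**Lemma 2.** *Under (A1) and (A2), there is $c>0$ depending only on $c_0$ and $b$ such that*

$$
\mathbb P(E^C)\le3M^2\exp\left(-cn\min\left\{r^2,\frac rL,\frac{\varepsilon^4}{L_0},\frac{\varepsilon^2}{L^2}\right\}\right)+\exp\left(-\frac{nD^2}{2L^2(\lambda)}\right).
$$

We prove this after deducing the theorem.

*Proof of Theorem 2.1.* The Cauchy–Schwarz inequality and (A3) give

$$
a_J(u)^2\le s\sum_j\|f_j\|^2u_j^2\le\frac s{\kappa_M}\|f_u\|^2,
$$

so (4.1) holds with $\kappa=\kappa_M$. For $\lambda\in\Lambda$,

$$
r^2s\le D^2\le\frac{(1+C_f)r^2s}{\kappa_M},\qquad
\varepsilon^2\ge\frac{\kappa_M}{256(1+C_f)s}.
$$

Insert these bounds in Lemmas 1 and 2, and use $c_0|u|_1\le a(u)$. $\square$

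Lemma 2 rests on the following standard form of Bernstein's inequality, whose proof we include.

**Lemma 3.** *Let $\zeta_1,\dots,\zeta_n$ be independent copies of $\zeta$, and suppose that $\mathbb E[\zeta^2e^{|\zeta|/d}]\le3v$ for some $d,v>0$. Then, for $t>0$,*

$$
\mathbb P\Big\{\frac1n\sum_{i=1}^n\zeta_i>\mathbb E\zeta+t\Big\}\le\exp\left(-\frac n6\min\left\{\frac{t^2}v,\frac td\right\}\right).
$$

*Proof.* Let $\theta=\frac13\min\{t/v,1/d\}$. Since $e^x\le1+x+\frac12x^2e^{|x|}$,

$$
\mathbb Ee^{\theta\zeta}\le1+\theta\,\mathbb E\zeta+\tfrac32\theta^2v\le\exp(\theta\,\mathbb E\zeta+\theta t/2).
$$

Markov's inequality, applied to $\exp(\theta\sum_i\zeta_i)$, bounds the probability by $e^{-n\theta t/2}$. $\square$

*Proof of Lemma 2.* Apply Lemma 3 with the following choices, omitting the last row if $L(\lambda)=0$.

| $\zeta$ | $t$ | $d$ | $v$ | number of variables |
|---|---|---|---|---|
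| $\pm\phi_j(X)W$ | $r/4$ | $2L/c_0$ | $b$ | $2M$ |
| $\pm\phi_j(X)\phi_k(X)$, $j\le k$ | $\varepsilon^2$ | $L^2/c_0^2$ | $L_0/c_0^4$ | $M(M+1)$ |
| $g^2(X)$ | $3D^2$ | $L^2(\lambda)$ | $L^2(\lambda)D^2$ | $1$ |

In the first row, $\mathbb E\zeta=0$ and $|\zeta|/d\le|W|/2$. As $w^2\le3e^{w/2}$ for $w\ge0$, we get $\mathbb E[\zeta^2e^{|\zeta|/d}]\le3\,\mathbb E[\phi_j^2(X)e^{|W|}]\le3b$. In the other two rows, $|\zeta|\le d$ and $\mathbb E\zeta^2\le v$, so the moment condition follows from $e<3$.

If none of these deviations occurs, then (4.3) holds, because $\|g\|^2+3D^2\le4D^2$. The union bound and $M^2+3M\le3M^2$ finish the proof. $\square$

### 4.2. Proof of Theorem 2.2

We check (4.1) by pairing $f_u$ with one test function, a standard duality device (cf. [7]). Let $\rho=\rho(\lambda)$ and $z=\sum_{j\in J}\operatorname{sign}(u_j)\phi_j$. Separating the diagonal terms,

$$
\langle z,f_u\rangle\ge a_J(u)-\rho s\,a(u),\qquad \|z\|^2\le s+\rho s^2\le2s .
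$$

Since $\rho s\le1/16$, the Cauchy–Schwarz inequality gives (4.1) with $\kappa=1/2$. For $\lambda\in\Lambda$ we then have $r^2s\le D^2\le(2+C_f)r^2s$ and $\varepsilon^2\ge1/\{256(2+C_f)s\}$. Apply Lemmas 1 and 2. $\square$

### 4.3. Proof of Theorem 2.3

Again (4.1) holds with $\kappa=1/2$, so $D^2=\|g\|^2+2r^2s$. By Lemma 1, on $E$,

$$
\|\widehat f-f\|^2+r|\widehat\lambda-\lambda|_1\le(121+32/c_0)D^2,
$$

which implies the stated inequality. For $\lambda\in\Lambda'$,

$$
\varepsilon^2\ge\frac1{256(C_f'/r+2s)}\ge\frac{\min\{r,1/s\}}{256(C_f'+2)}.
$$

Also $r^2\ge c_0^4r^2/L_0$ and $r/L\ge c_0r/L^2$, because (A2) forces $c_0^4\le L_0$ and $c_0\le L$. Together with $D^2\ge r^2s$, these estimates turn the bound of Lemma 2 into $\pi'_{n,M}(\lambda)$. $\square$

*Remark 1.* Lemma 1 uses only that (1.1) is no larger at $\widehat\lambda$ than at $\lambda$. The theorems therefore also hold for a minimizer of (1.1) over any set containing $\lambda$, convex or not.

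*Remark 2.* For $\lambda=0$, the last term of each probability bound in [4] equals $1$, so nothing is asserted, unless $f\equiv0$, when that term is undefined. If $f\equiv0$, take $D=0$ and $\varepsilon=1/2$ in (4.3). The derivation of (4.5) still applies and gives $\widehat\lambda=0$ on $E$. Using $v=L^2/c_0^2$ in the second row of the table, we find $\mathbb P(E^C)\le3M^2\exp(-cn\min\{r^2,r/L,1/L^2\})$.

## References

[1] Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. *Bernoulli* **19** 521–547.

[2] Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

[3] Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data: Methods, Theory and Applications.* Springer.

[4] Bunea, F., Tsybakov, A. and Wegkamp, M. (2007). Sparsity oracle inequalities for the Lasso. *Electron. J. Statist.* **1** 169–194. arXiv:0705.3308.

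[5] Dalalyan, A. S. and Thompson, P. (2019). Outlier-robust estimation of a sparse linear model using $\ell_1$-penalized Huber's $M$-estimator. *Advances in Neural Information Processing Systems* **32**. arXiv:1904.06288.

[6] de Castro, Y. (2013). A remark on the lasso and the Dantzig selector. *Statist. Probab. Lett.* **83** 304–314. arXiv:1108.5533.

[7] Juditsky, A. and Nemirovski, A. (2011). Accuracy guarantees for $\ell_1$-recovery. *IEEE Trans. Inform. Theory* **57** 7818–7839.

[8] Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. *J. Mach. Learn. Res.* **11** 2241–2259.

[9] van de Geer, S. A. and Bühlmann, P. (2009). On the conditions used to prove oracle results for the Lasso. *Electron. J. Statist.* **3** 1360–1392.
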